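\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\La}{\Lambda_\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Rough Solutions to the Fractional Euler Alignment System]{Existence, Uniqueness, and Energy Balance for Rough Solutions to the Forced Fractional Euler Alignment System}
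\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced Euler alignment system on the circle with kernel $|x|^{-1-\alpha}$, $0<\alpha<2$. Leslie constructed global weak solutions when $u_0$, $\rho_0$, $\rho_0^{-1}$ and $u_0'-\Lambda_\alpha\rho_0$ are bounded. We prove that weak solutions in that class are unique and obey both natural energy equalities, for every $\alpha$ and with no Onsager-type hypothesis. For $\alpha>1/2$ we prove global existence and uniqueness for all bounded data, with vacuum allowed and no relation between $u_0$ and $\rho_0$. For $\alpha>1$, finite kinetic energy may replace boundedness of $u_0$. Uniqueness holds among finite-energy distributional solutions whose density satisfies a Morrey bound. For every $\alpha$ and a large class of measure data, we construct a canonical solution. It is the almost sure limit of the singular Cucker--Smale system with independently sampled agents, and it flocks exponentially once the force is switched off. Finally, we construct Lipschitz solutions in the remaining case $\alpha=1$.
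\end{abstract}

\maketitle

\section{Introduction}

\subsection{The System and Its Particle Model}
Fix $\alpha\in(0,2)$ and let $\T=\R/2\pi\Z$. This paper concerns the equations
\begin{equation}\label{e:u}
u_t+uu'=-\La(\rho u)+u\La\rho+f,
\end{equation}
\begin{equation}\label{e:rho}
\rho_t+(\rho u)'=0,
\end{equation}
for a velocity $u$ and a density $\rho\ge0$ on $\T\times[0,\infty)$. A prime stands for $\partial_x$, and
\[
\La g(x)=\mathrm{p.v.}\int_\T(g(x)-g(y))\phi(x-y)\dd y,
\qquad
\phi(z)=\sum_{k\in\Z}\frac1{|z+2\pi k|^{1+\alpha}}.
\]
Unless stated otherwise, the force satisfies $f\in L^\infty(0,\infty;W^{1,\infty})$. We take the total mass $\cM$ to be $1$. The general case reduces to this one on replacing $(u,\rho,f)$ by $(\cM^{-1}u,\cM^{-1}\rho,\cM^{-2}f)(x,t/\cM)$.

The underlying particle model is that of Cucker and Smale \cite{CS}:
\begin{equation}\label{e:CS}
\dot x_i=v_i,\qquad
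\dot v_i=\frac1N\sum_{j\ne i}\phi(x_i-x_j)(v_j-v_i)+f(x_i,t),\qquad 1\le i\le N.
\end{equation}

\subsection{Auxiliary Quantities and Notation}
The classical theory of \eqref{e:u}--\eqref{e:rho} is built on the quantity $e=u'-\La\rho$, in terms of which \eqref{e:u} becomes
\begin{equation}\label{e:ue}
u_t+ue=-\La(\rho u)+f.
\end{equation}
For most of the solutions considered here, no bound on $e$ is available.

Write $|z|_\T=\operatorname{dist}(z,2\pi\Z)$, so that $\phi(z)$ is comparable to $|z|_\T^{-1-\alpha}$, and let $\iota=\min\phi>0$. For a probability measure $\rho$ on $\T$ without atoms, put
\[
\cD_\rho(g,h)=\frac12\iint\phi(x-y)(g(x)-g(y))(h(x)-h(y))\dd\rho(x)\dd\rho(y),
\]
\[
\cI(\rho)=\iint|x-y|_\T^{1-\alpha}\dd\rho(x)\dd\rho(y).
\]
The condition $\cI(\rho)<\infty$ says that $\cD_\rho(\varphi,\varphi)<\infty$ for smooth $\varphi$. It holds automatically if $\alpha\le1$ or if $\rho\in L^\infty$. The quadratic Wasserstein distance is denoted by $W_2$.

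\subsection{Bounded, Finite-Energy, and Diffuse Solutions}
The first definition is from \cite{L}, where bounded weak solutions are simply called weak solutions.

\begin{defn}
Suppose that $u_0$, $\rho_0$ and $e_0=u_0'-\La\rho_0$ are bounded. A \emph{bounded weak solution} on $[0,T]$ is a triple $(u,\rho,e)$ with
\[
u,\rho,\rho^{-1},e\in L^\infty(\T\times(0,T)),\qquad u,\rho\in L^2(0,T;H^{\alpha/2}),
\]
which satisfies \eqref{e:rho}, \eqref{e:ue} and $e=u'-\La\rho$ in the sense of distributions, with initial data $(u_0,\rho_0)$. It is a \emph{strong solution} if $u,\rho,e\in L^\infty(0,T;W^{1,\infty})$.
\end{defn}

\begin{defn}
The data $(u_0,\rho_0)$ are \emph{admissible} if $\rho_0$ is a probability measure without atoms, $\cI(\rho_0)<\infty$, and $u_0\in L^2(\rho_0)$. A \emph{finite-energy solution} on $[0,T]$ consists of a weakly continuous curve $\rho_t$ of probability measures starting at $\rho_0$ and a Borel function $u$, such that:
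\begin{itemize}
\item $\rho_t$ has no atoms for a.e. $t$;
\item $\int u^2\dd\rho_t+\cI(\rho_t)\in L^\infty(0,T)$ and $\cD_{\rho_t}(u,u)\in L^1(0,T)$;
\item \eqref{e:rho} holds in the sense of distributions, and for every smooth $\varphi$ and a.e. $t$,
\begin{equation}\label{e:mom}
\int u\varphi\dd\rho_t-\int u_0\varphi(0)\dd\rho_0
=\int_0^t\Big[\int(u\varphi_t+u^2\varphi'+f\varphi)\dd\rho_\tau-\cD_{\rho_\tau}(u,\varphi)\Big]\dd\tau.
\end{equation}
\end{itemize}
Velocities that agree $\mathrm d\rho_t\dd t$-a.e. are identified.
\end{defn}

\begin{defn}
A finite-energy solution on $[0,T]$ is \emph{diffuse} if there are $C$ and $\theta\in(\frac{1+\alpha}3,1]$ such that
\begin{equation}\label{e:morrey}
\rho_t(I)\le C|I|^\theta\qquad\text{for all arcs }I\subset\T\text{ and all }t\in[0,T].
\end{equation}
\end{defn}

A solution of any of these types is \emph{global} if it is of that type on every $[0,T]$. Note that \eqref{e:morrey} holds whenever $\rho\in L^\infty(0,T;L^p)$ with $p>3/(2-\alpha)$. Bounded weak solutions satisfy \eqref{e:mom} by \cite[Proposition 4.1]{L}, so they are diffuse finite-energy solutions with $\theta=1$. None of the definitions includes an energy or entropy inequality.

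\subsection{Earlier Work and New Results}
For smooth data without vacuum and $f=0$, global regularity is due to Shvydkoy and Tadmor \cite{ST}, who also proved flocking, and to Do, Kiselev, Ryzhik and Tan \cite{DKRT}. Small data in Besov spaces are treated in \cite{DMPW}. A single point of vacuum can lead to a singularity \cite{Tan,AC}, so general data require weak solutions.

Our starting point is the paper of Leslie \cite{L}. It constructs a global bounded weak solution whenever $u_0,\rho_0,\rho_0^{-1},e_0\in L^\infty$. Uniqueness and flocking are proved there for strong solutions, and strong solutions are constructed for $\alpha\ne1$. For $\alpha<1$, the energy equalities are obtained under the extra hypotheses $u\in L^3B^{1/3}_{3,c_0}$ and $\rho\in L^3B^{1/3}_{3,\infty}$. Lear \cite{Lear} extended the existence theory and the Onsager-type criteria to unidirectional flows.

Two later existence results, both on the line, allow vacuum. Cygan and Karch \cite{CK} treat $\alpha<1$ and bounded data with $0\le e_0\le C\rho_0$. Fabisiak and Peszek \cite{FP} treat $\alpha<1$, bounded $u_0$, and any compactly supported measure $\rho_0$, atoms included. They also have a conditional result at $\alpha=1$. Their solutions come from \eqref{e:CS} by compactness. Neither existence theorem includes uniqueness. A weak-strong uniqueness principle for the system with pressure is given in \cite{CKW}.

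More is known in two neighboring settings. When $e\equiv0$, the system is a nonlocal porous medium equation, with a uniqueness theory based on viscosity solutions \cite{BKM} or gradient flows \cite{CFP}. When the kernel is locally integrable, Leslie and Tan \cite{LT,LT2} select a unique solution by an entropy condition, and Galtung \cite{G} describes the dynamics as a gradient flow. See also \cite{CCT} for bounded Lipschitz kernels. These theories use a primitive of $e_0$, which for our kernel and data need not be a function.

Our results are the following four theorems. The first is the main one.

\begin{theorem}\label{t:main}
Let $0<\alpha<2$.
\begin{enumerate}
\item[(a)] For any admissible data there is at most one diffuse solution on $[0,T]$. In particular, bounded weak solutions are unique.
\item[(b)] Let $\rho_0\in L^\infty$ be a probability density and let $u_0\in L^s(\rho_0)$, where $2\le s\le\infty$ and $2\alpha-1>(1+\alpha)/s$. Then there is a global diffuse solution.
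\end{enumerate}
Thus, for every bounded probability density $\rho_0$, a unique global diffuse solution exists if $\alpha>1/2$ and $u_0$ is bounded, or if $\alpha>1$ and $u_0\in L^2(\rho_0)$.
\end{theorem}

\begin{theorem}\label{t:general}
Let $0<\alpha<2$ and let $(u_0,\rho_0)$ be admissible. There is a global finite-energy solution $(u,\rho)$ with the following properties.
\begin{enumerate}
\item[(a)] Let $x_1^0,x_2^0,\dots$ be independent with law $\rho_0$. Solve \eqref{e:CS} with data $(x_i^0,u_0(x_i^0))_{i\le N}$, and let $\nu^N_t$ be the empirical measure of $(x_i(t),v_i(t))_{i\le N}$. Almost surely, for every $T$,
\[
\lim_{N\to\infty}\int_0^TW_2\big(\nu^N_t,(\mathrm{id},u(t))_\#\rho_t\big)^2\dd t=0.
\]
\item[(b)] For a.e. $t$,
\begin{equation}\label{e:energy}
\frac12\int u^2\dd\rho_t+\int_0^t\cD_{\rho_\tau}(u,u)\dd\tau\le\frac12\int u_0^2\dd\rho_0+\int_0^t\!\!\int uf\dd\rho_\tau\dd\tau.
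\end{equation}
\item[(c)] If $f$ is compactly supported in time, there are $\bar u\in\R$ and a probability measure $\rho_\infty$ such that, for a.e. $t$,
\begin{equation}\label{e:flock}
\|u(t)-\bar u\|_{L^2(\rho_t)}+W_2\big(\rho_t,\rho_\infty(\cdot-t\bar u)\big)\le C\exp(-\iota t).
\end{equation}
\item[(d)] Every diffuse solution with the same data coincides with $(u,\rho)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:energy}
Let $0<\alpha<2$, and assume only that $f\in L^2(\T\times(0,T))$. Every finite-energy solution with $\rho,\rho^{-1}\in L^\infty(\T\times(0,T))$ satisfies \eqref{e:energy} with equality. Every bounded weak solution satisfies in addition, for a.e. $t$,
\begin{equation}\label{e:rhoenergy}
\begin{split}
\int\rho(t)^2\dd x&+\frac12\int_0^t\!\!\iint\phi(x-y)(\rho(x)+\rho(y))|\rho(x)-\rho(y)|^2\dd x\dd y\dd\tau\\
&=\int\rho_0^2\dd x-\int_0^t\!\!\int e\rho^2\dd x\dd\tau.
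\end{split}
\end{equation}
\end{theorem}

\begin{theorem}\label{t:strong}
Let $\alpha=1$, $u_0,\rho_0,e_0\in W^{1,\infty}$, $\rho_0^{-1}\in L^\infty$ and $f\in L^\infty(0,\infty;W^{2,\infty})$. Then there is a unique global strong solution.
\end{theorem}

\begin{remark}
We do not prove uniqueness among all finite-energy solutions. For data covered neither by Theorem \ref{t:main}(b) nor by \cite{L}, the solution of Theorem \ref{t:general} is singled out by property (a), or by Definition \ref{d:var} below, but we do not claim that it is diffuse. Nor do we claim energy equality in the presence of vacuum.
\end{remark}

Several ingredients of the proofs are known. In one dimension, \eqref{e:CS} can be integrated once in time \cite{HKPZ,CZ}. Convex gradient flows on the cone of monotone maps are used for related problems in \cite{CFP,BGSW,G}, and \cite{G} is the closest to our approach. Passing to the limit in gradient flows through convergence of their energies is also a standard strategy; see \cite{SS}, and \cite{BO} for first-order particles with singular interactions.

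We add three things. First, we measure the interaction energy \emph{relative to the initial configuration}, pair by pair, which removes $e_0$ from the problem. Second, we prove a non-concentration estimate for the resulting flow. Third, we show that every diffuse distributional solution is a trajectory of this flow.

Section \ref{s:mass} introduces the relative energy. Section \ref{s:particles} proves Theorem \ref{t:general}(a)--(c). The non-concentration estimate is in Section \ref{s:morrey}, and Section \ref{s:unique} completes the proofs of Theorems \ref{t:main} and \ref{t:general}. Theorems \ref{t:energy} and \ref{t:strong} are proved in Sections \ref{s:energy} and \ref{s:strong}. Results of \cite{L} are cited by their numbers in the arXiv version.

\section{Mass Coordinates and Variational Solutions}\label{s:mass}

\subsection{Monotone Maps}
Let $H=L^2(0,1)$, with inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$. Let $\cC$ be the set of nondecreasing right-continuous maps $X:\R\to\R$ with $X(m+1)=X(m)+2\pi$. By restriction, $\cC$ is a closed convex subset of $H$. Its bounded subsets are precompact, by Helly's theorem. A sequence in $\cC$ that converges in $H$ converges at every continuity point of the limit. Velocities, test functions, and differences of elements of $\cC$ are regarded as $1$-periodic functions of $m$. We write $\Var$ for total variation over a period.

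Given admissible data, let $M_0:\R\to\R$ be the primitive of $\rho_0$ with $M_0(0)=0$, and set
\[
X_0(m)=\inf\{x:M_0(x)>m\},\qquad V_0=u_0\circ X_0\in H.
\]
Since $M_0$ is continuous, $X_0\in\cC$ is strictly increasing and $M_0\circ X_0=\mathrm{id}$. Modulo $2\pi$, the map $X_0$ pushes Lebesgue measure on $(0,1)$ forward to $\rho_0$.

For pairs of labels we use the notation
\[
\Omega=\{(a,b):0<a<1,\ a<b<a+1\},\qquad \mathrm d\omega=\tfrac12\dd a\dd b,\qquad \delta g=g(b)-g(a).
\]
All our integrands are unchanged by $(a,b)\mapsto(a+1,b+1)$, so their integrals are unchanged by any common translation of $a$ and $b$. If $X\in\cC$ is strictly increasing and pushes Lebesgue measure to $\rho$, then $0<\delta X<2\pi$ on $\Omega$, and
\begin{equation}\label{e:D}
\cD_\rho(g,h)=\int\phi(\delta X)\,\delta(g\circ X)\,\delta(h\circ X)\dd\omega.
\end{equation}

\subsection{The Relative Energy}
For $0<r<2\pi$, define
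\[
K(r)=\int_r^\pi\phi(z)\dd z,\qquad \Psi(r)=\int_r^\pi K(z)\dd z.
\]
The function $K$ is decreasing, $K(0+)=+\infty$, and $|K(r)|\le C|r|_\T^{-\alpha}$. Its $2\pi$-periodic extension is odd. The function $\Psi$ is nonnegative and convex, and we extend it to $r=0,2\pi$ by its limits. Moreover $1+\Psi(r)$ is comparable to $1$, to $1+|\log|r|_\T|$, or to $|r|_\T^{1-\alpha}$, according as $\alpha<1$, $\alpha=1$, or $\alpha>1$.

For $r\in[0,2\pi]$ and $r_0\in(0,2\pi)$, consider the Bregman divergence
\[
B(r|r_0)=\Psi(r)-\Psi(r_0)+K(r_0)(r-r_0)=\int_{r_0}^r(r-z)\phi(z)\dd z.
\]
It is continuous with values in $[0,\infty]$ and convex in $r$, with $\partial_rB=K(r_0)-K(r)$. It is unchanged by $(r,r_0)\mapsto(2\pi-r,2\pi-r_0)$. We will need the bound
\begin{equation}\label{e:Bcontrols}
|r|_\T^{1-\alpha}\le C\big(1+B(r|r_0)+|r_0|_\T^{1-\alpha}\big),\qquad 0<r<2\pi.
\end{equation}
By symmetry, this needs proof only when $\alpha>1$ and $4r<|r_0|_\T$. In that case $B(r|r_0)\ge r\int_{2r}^{4r}z^{-1-\alpha}\dd z=cr^{1-\alpha}$.

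The \emph{relative energy} is
\[
\cB(X)=\int B(\delta X|\delta X_0)\dd\omega\quad\text{for }X\in\cC,\qquad \cB=+\infty\quad\text{on }H\setminus\cC.
\]
It is nonnegative and convex, it is lower semicontinuous by Fatou's lemma, and $\cB(X_0)=0$.

\begin{defn}\label{d:var}
Let $X\in H^1(0,T;H)$ take values in $\cC$, with $X(0)=X_0$, and put
\begin{equation}\label{e:VG}
V=\partial_tX,\qquad G(t)=V_0+\int_0^tf(X(\tau),\tau)\dd\tau.
\end{equation}
We call $X$ a \emph{variational solution} if $G-V\in\partial\cB(X)$ for a.e. $t$; that is,
\begin{equation}\label{e:VI}
\cB(Y)\ge\cB(X(t))+\ip{G(t)-V(t)}{Y-X(t)}\qquad\text{for all }Y\in\cC.
\end{equation}
\end{defn}

\begin{lemma}\label{l:var}
There is at most one variational solution. It satisfies, for all $t$,
\begin{equation}\label{e:Bid}
\cB(X(t))+\int_0^t\|V\|^2\dd\tau=\int_0^t\ip GV\dd\tau.
\end{equation}
\end{lemma}

\begin{proof}
Taking $Y=X_0$ in \eqref{e:VI} shows that $\cB(X(t))<\infty$ for a.e. $t$. Given two solutions, use each as the competitor $Y$ for the other and add. This gives
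\[
\frac12\frac{\mathrm d}{\mathrm dt}\|X^1-X^2\|^2\le\ip{G^1-G^2}{X^1-X^2}.
\]
Also $\|\partial_t(G^1-G^2)\|\le\|f'\|_{L^\infty}\|X^1-X^2\|$. Gr\"onwall's inequality for $\|X^1-X^2\|^2+\|G^1-G^2\|^2$ yields uniqueness.

The identity \eqref{e:Bid} follows from the chain rule \cite[Lemme 3.3]{Br}. It states that if $X\in H^1(0,T;H)$, $g\in L^2(0,T;H)$ and $g\in\partial\cB(X)$ a.e., then $\cB(X)$ is absolutely continuous on $[0,T]$, with derivative $\ip g{\partial_tX}$.
\end{proof}

\begin{lemma}\label{l:strict}
If $\partial\cB(X)\ne\emptyset$, then $X$ is strictly increasing.
\end{lemma}

\begin{proof}
We have $\cB(X)<\infty$. For $\alpha\ge1$ this suffices, because $B(0|r_0)=\infty$. For $\alpha<1$, let $Y_\epsilon=X+\epsilon(X_0-X)$ and
\[
q_\epsilon=\epsilon^{-1}\big[B(\delta X|\delta X_0)-B(\delta Y_\epsilon|\delta X_0)\big]\ge0.
\]
The subgradient inequality bounds $\int q_\epsilon\dd\omega$ uniformly in $\epsilon\in(0,1)$. On the set $\{\delta X=0\}$ we have $q_\epsilon\to\infty$ as $\epsilon\to0$, since $K(0+)=\infty$. By Fatou's lemma this set is null.
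\end{proof}

\section{Construction of Solutions from Particles}\label{s:particles}

\subsection{The Sampled Data}
Represent the points $x_i^0$ in $[0,2\pi)$ and put $a_i=M_0(x_i^0)$. The $a_i$ are independent and uniform on $(0,1)$. Almost surely they are distinct and $x_i^0=X_0(a_i)$.

Call the intervals $[\frac{k-1}N,\frac kN)$ \emph{cells}. Let $T_N$ equal the $k$th smallest of $a_1,\dots,a_N$ on the $k$th cell, and extend it by $T_N(m+1)=T_N(m)+1$. Let $\Omega_N\subset\Omega$ consist of the pairs whose cells are different modulo $1$. Set
\[
X_0^N=X_0\circ T_N,\qquad V_0^N=V_0\circ T_N,\qquad \cB_N(Y)=\int_{\Omega_N}B(\delta Y|\delta X_0^N)\dd\omega.
\]
Since $H\times\R$ is separable, we can fix a countable set $\cY\subset\{\cB<\infty\}$ such that the points $(Y,\cB(Y))$, $Y\in\cY$, are dense in the graph of $\cB$ over $\{\cB<\infty\}$. Fix also $s\in[2,\infty]$ with $V_0\in L^s$.

\begin{lemma}\label{l:sample}
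Almost surely, the following hold as $N\to\infty$.
\begin{enumerate}
\item[(i)] $Y\circ T_N\to Y$ a.e. and in $H$, for every $Y\in\cC$.
\item[(ii)] $V_0^N\to V_0$ in $H$, and $\limsup\|V_0^N\|_{L^s}\le\|V_0\|_{L^s}$.
\item[(iii)] $\cB_N(Y\circ T_N)\to\cB(Y)$ for every $Y\in\cY$, and $\int_{\Omega_N}|\delta X_0^N|_\T^{1-\alpha}\dd\omega\to\int|\delta X_0|_\T^{1-\alpha}\dd\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Glivenko--Cantelli theorem, $T_N\to\mathrm{id}$ uniformly. This gives (i), and also $g\circ T_N\to g$ for continuous periodic $g$. For each $g$ in a countable dense set of such functions, the strong law of large numbers gives $\|(V_0-g)\circ T_N\|\to\|V_0-g\|$. Hence $V_0^N\to V_0$. The $L^s$ bound follows from the same law, and is immediate for $s=\infty$.

For (iii) we use Hoeffding's strong law \cite{H}: if $k\in L^1((0,1)^2)$ is symmetric, then $N^{-2}\sum_{i<j\le N}k(a_i,a_j)\to\frac12\iint k$ almost surely. Both quantities in (iii) have this form.
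\end{proof}

From now on we fix a realization for which Lemma \ref{l:sample} holds.

\subsection{Bounds on the Particle System}
For each $N$, number the particles in increasing order, and put $x_{i+N}=x_i+2\pi$. Up to the first collision, \eqref{e:CS} has a unique solution, and $|v_i|\le\max_j|v_j^0|+t\|f\|_{L^\infty}$. Since $K'=-\phi$, integration in time gives
\begin{equation}\label{e:first}
v_i(t)=v_i^0+\int_0^tf(x_i,\tau)\dd\tau+\frac1N\sum_{j=i-N+1}^{i-1}\big[K(x_i-x_j)-K(x_i^0-x_j^0)\big].
\end{equation}
There are in fact no collisions (compare \cite{CCMP}). At a first collision time $t_*$ we could choose $i$ with $x_{i-1}(t_*)=x_i(t_*)<x_{i+1}(t_*)$. As $t\uparrow t_*$, every term of the sum in \eqref{e:first} would be bounded below, and the term $j=i-1$ would tend to $+\infty$. This contradicts the bound on $v_i$.

Let $X^N(t)\in\cC$ and $V^N(t)$ take the values $x_i(t)$ and $v_i(t)$ on the $i$th cell, and put $G^N=V_0^N+\int_0^tf(X^N,\tau)\dd\tau$. Symmetrizing the sum in \eqref{e:CS} shows that, for every periodic $\zeta$ that is constant on cells,
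\begin{equation}\label{e:discweak}
\ip{\partial_tV^N}\zeta=-\int_{\Omega_N}\phi(\delta X^N)\,\delta V^N\delta\zeta\dd\omega+\ip{f(X^N,t)}\zeta.
\end{equation}
Taking $\zeta=V^N$ gives
\begin{equation}\label{e:discenergy}
\frac12\frac{\mathrm d}{\mathrm dt}\|V^N\|^2+\int_{\Omega_N}\phi(\delta X^N)|\delta V^N|^2\dd\omega=\ip{f(X^N,t)}{V^N}.
\end{equation}
Taking $\zeta=|V^N|^{s-2}V^N$, or using the maximum principle if $s=\infty$, gives
\begin{equation}\label{e:Ls}
\|V^N(t)\|_{L^s}\le\|V^N_0\|_{L^s}+t\|f\|_{L^\infty}.
\end{equation}

If $Y\in\cC$ equals $y_i$ on the $i$th cell, then $\cB_N(Y)=N^{-2}\sum_{1\le i<j\le N}B(y_j-y_i|x_j^0-x_i^0)$. Thus \eqref{e:first} says that $G^N-V^N$ is the gradient of $\cB_N$ at $X^N$ in the space of step functions, with the inner product of $H$. By convexity and the chain rule,
\begin{equation}\label{e:VIN}
\cB_N(Y\circ T_N)\ge\cB_N(X^N)+\ip{G^N-V^N}{Y\circ T_N-X^N},\qquad Y\in\cC,
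\end{equation}
\begin{equation}\label{e:BidN}
\cB_N(X^N(t))+\int_0^t\|V^N\|^2\dd\tau=\int_0^t\ip{G^N}{V^N}\dd\tau.
\end{equation}

\subsection{Passage to the Limit}

\begin{prop}\label{p:limit}
A variational solution $X$ exists on every $[0,T]$. Moreover $X^N\to X$ in $C([0,T];H)$, $V^N\to V$ in $L^2(0,T;H)$, and $\cB_N(X^N(t))\to\cB(X(t))$ boundedly on $[0,T]$.
\end{prop}

\begin{proof}
By \eqref{e:Ls}, the curves $X^N$ are uniformly Lipschitz in $H$. They take values in a bounded, hence precompact, subset of $\cC$. So any subsequence has a further subsequence along which $X^N\to X$ in $C([0,T];H)$. Along it, $V^N\rightharpoonup V$ in $L^2(0,T;H)$ and $G^N\to G$ in $C([0,T];H)$, where $V,G$ are given by \eqref{e:VG}. For each $t$, Fatou's lemma gives
\begin{equation}\label{e:liminf}
\cB(X(t))\le\liminf\cB_N(X^N(t)).
\end{equation}

Take $Y\in\cY$, integrate \eqref{e:VIN} over an arbitrary time interval, and let $N\to\infty$. By Lemma \ref{l:sample} and \eqref{e:liminf}, we obtain \eqref{e:VI} integrated over that interval. Hence, for a.e. $t$, \eqref{e:VI} holds for all $Y\in\cY$. By the choice of $\cY$, it holds for all $Y\in\cC$. Thus $X$ is a variational solution. By Lemma \ref{l:var}, the whole sequence converges, and the limit does not depend on the realization.

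The right side of \eqref{e:BidN} is bounded and converges to the right side of \eqref{e:Bid}. Each of the two terms on the left of \eqref{e:Bid} is at most the lower limit of its counterpart in \eqref{e:BidN}. Therefore both terms converge. Convergence of the norms makes the weak convergence of $V^N$ strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}(a)--(c)]
\emph{Step 1: The Eulerian variables.} Let $\rho_t$ be the image on $\T$ of Lebesgue measure on $(0,1)$ under $X(t)$. Put
\[
M(x,t)=\sup\{m:X(m,t)\le x\},\qquad u(x,t)=V(M(x,t),t),
\]
using a Borel representative of $V$. For a.e. $t$, the map $X(t)$ is strictly increasing by Lemma \ref{l:strict}. Then $\rho_t$ has no atoms and $V=u\circ X$. Differentiating $\int_0^1\varphi(X,t)\dd m$ gives \eqref{e:rho}. The bounds on $\int u^2\dd\rho_t$ and $\cI(\rho_t)$ follow from \eqref{e:Ls}, \eqref{e:Bcontrols} and \eqref{e:Bid}. The integrand in (a) is at most $\|X^N-X\|^2+\|V^N-V\|^2$, so (a) follows from Proposition \ref{p:limit}.

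\emph{Step 2: The energy inequality.} Pass to a subsequence along which $V^N\to V$ a.e., and also in $H$ for a.e. $t$. By \eqref{e:discenergy}, the functions
\[
A_N=\mathbf 1_{\Omega_N}\phi(\delta X^N)^{1/2}\,\delta V^N
\]
are bounded in $L^2(\mathrm d\omega\dd t)$. They converge a.e., hence weakly, to $\phi(\delta X)^{1/2}\delta V$. Now \eqref{e:energy} follows from \eqref{e:discenergy}, \eqref{e:D} and Fatou's lemma.

\emph{Step 3: The momentum equation.} Let $\varphi$ be smooth and put
\[
F_N=\mathbf 1_{\Omega_N}\phi(\delta X^N)^{1/2}\,\delta\big(\varphi(X^N,t)\big).
\]
By \eqref{e:discweak},
\[
\frac{\mathrm d}{\mathrm dt}\int_0^1V^N\varphi\dd m=\int_0^1\big[V^N\varphi_t+(V^N)^2\varphi'+f\varphi\big]\dd m-\int A_NF_N\dd\omega,
\]
where $f$, $\varphi$ and the derivatives of $\varphi$ are evaluated at $(X^N,t)$. After integration in time, every term but the last converges by Proposition \ref{p:limit}. For the last term, \eqref{e:Bcontrols} gives
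\[
F_N^2\le C\,\mathbf 1_{\Omega_N}\big(1+B(\delta X^N|\delta X_0^N)+|\delta X_0^N|_\T^{1-\alpha}\big).
\]
The right side converges a.e. Its integral converges to the integral of its limit, by Proposition \ref{p:limit} and Lemma \ref{l:sample}(iii). It therefore converges in $L^1(\mathrm d\omega\dd t)$, and $F_N^2$ is uniformly integrable. Since $F_N$ converges a.e., it converges strongly in $L^2$. Together with the weak convergence of $A_N$, this proves \eqref{e:mom}.

\emph{Step 4: Flocking.} Suppose $f=0$ for $t\ge T_0$. For such $t$ the mean $\bar v^N$ of $V^N$ is constant, and $\bar v^N\to\bar u:=\int_0^1G(T_0)\dd m$. We have $\phi\ge\iota$ and $\int_{\Omega_N}|\delta V^N|^2\dd\omega=\|V^N-\bar v^N\|^2$. So \eqref{e:discenergy} gives $\|V^N(t)-\bar v^N\|\le C\exp(-\iota t)$, uniformly in $N$. The same bound follows for $\|V(t)-\bar u\|$. Integrating it, we find that $X(t)-t\bar u$ converges in $H$, at the same rate, to some $X_\infty\in\cC$. This proves \eqref{e:flock}, with $\rho_\infty$ the image of Lebesgue measure under $X_\infty$.
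\end{proof}

\begin{remark}
If $f\equiv0$, the limiting flock can be read off from the data. Use $Y+t\bar u$ as the competitor in \eqref{e:VI} and let $t\to\infty$. This shows that $X_\infty$ minimizes $\cB(Y)-\ip{V_0-\bar u}Y$ over $\cC$. Since $B$ is strictly convex in $r$, the minimizer is unique up to an additive constant. The constant is fixed by $\int_0^1X_\infty=\int_0^1X_0$.
\end{remark}

\section{Bounds on the Concentration of Mass}\label{s:morrey}

The estimate of this section holds at a fixed time. It uses neither a lower bound on $\rho_0$ nor any derivative of the data.

\begin{prop}\label{p:morrey}
Let $2\le s\le\infty$ and $\|\rho_0\|_{L^\infty}\le R$. Suppose that $-Z\in\partial\cB(X)$, with $\|Z\|_{L^s}\le R$. If $0<\theta<\min\{1,\alpha/(1+1/s)\}$, there is $c=c(\alpha,s,\theta,R)>0$ such that
\[
D_\mu(m):=X(m+\mu)-X(m)\ge c\mu^{1/\theta}\qquad\text{for all }m\in\R,\ 0<\mu\le1.
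\]
\end{prop}

\begin{proof}
By Lemma \ref{l:strict}, $D_\mu>0$. We will estimate
\[
S_p(\mu)=\int_0^1(\mu/D_\mu)^p\dd m
\]
for $p=\alpha,2\alpha,3\alpha,\dots$ in turn. Since $D_{\mu/2}\le D_\mu(m)$ on $[m,m+\mu/2]$, these moments control $D_\mu$ pointwise:
\begin{equation}\label{e:pointwise}
(\mu/D_\mu(m))^p\le2^{p+1}\mu^{-1}S_p(\mu/2).
\end{equation}

\emph{Step 1: A one-sided Euler--Lagrange inequality.} For periodic $\xi$ of bounded variation, set
\[
\ell(\xi)=\int K(\delta X_0)\,\delta\xi\dd\omega+\ip Z\xi.
\]
With $h=b-a$, we have $|\delta X_0|_\T\ge R^{-1}\min\{h,1-h\}$. Hence, with $s'$ the exponent conjugate to $s$,
\begin{equation}\label{e:ell}
|\ell(\xi)|\le C\int_0^{1/2}h^{-\alpha}\|\xi(\cdot+h)-\xi\|_{L^1}\dd h+R\|\xi\|_{L^{s'}}.
\end{equation}
The integral converges because $\|\xi(\cdot+h)-\xi\|_{L^1}\le h\Var\xi$ and $\alpha<2$.

We claim that if $X+\epsilon_0\xi\in\cC$ for some $\epsilon_0>0$, then $K(\delta X)\delta\xi$ is integrable and
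\begin{equation}\label{e:EL}
\int K(\delta X)\,\delta\xi\dd\omega\le\ell(\xi).
\end{equation}
Let $\cE(Y)=\int\Psi(\delta Y)\dd\omega$. Then $\cE(X_0)<\infty$, and for $Y\in\cC$,
\[
\cB(Y)=\cE(Y)-\cE(X_0)+\int K(\delta X_0)\,\delta(Y-X_0)\dd\omega.
\]
So $\cE(X)<\infty$, and the subgradient inequality reads $\cE(X)-\cE(X+\epsilon\xi)\le\epsilon\ell(\xi)$. For $0<\epsilon\le\epsilon_0/2$ we have $|\delta(X+\epsilon\xi)|_\T\ge\frac12|\delta X|_\T$, since $|\cdot|_\T$ is concave on $[0,2\pi]$. Thus $\cE(X+\epsilon\xi)<\infty$. As $\epsilon\downarrow0$, the integrable functions $\epsilon^{-1}[\Psi(\delta X)-\Psi(\delta X+\epsilon\delta\xi)]$ increase to $K(\delta X)\delta\xi$. Monotone convergence proves the claim.

By the Jordan decomposition, every periodic $\xi$ of bounded variation is a.e. a multiple of $(Y_1-X)-(Y_2-X)$ for some $Y_1,Y_2\in\cC$. It follows that $K(\delta X)\delta\xi$ is integrable for every such $\xi$.

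\emph{Step 2: The first moment.} Apply \eqref{e:EL} to $\xi(m)=2\pi m-X(m)+X(0)$, for which $|\ell(\xi)|\le C$. The function $K(2\pi h)\delta\xi$ is integrable, and its integral in $a$ vanishes for each fixed $h$. Subtracting it, we get
\[
\int\big[K(\delta X)-K(2\pi h)\big](2\pi h-\delta X)\dd\omega\le C.
\]
The integrand is nonnegative. Where $\delta X\le\pi h$, it is at least $ch(\delta X)^{-\alpha}$. Elsewhere $h(\delta X)^{-\alpha}\le Ch^{1-\alpha}$, which is integrable. Thus $\int h(\delta X)^{-\alpha}\dd\omega\le C$. Since $\delta X\le D_\mu(a)$ for $h<\mu$, this and \eqref{e:pointwise} give
\begin{equation}\label{e:start}
S_\alpha(\mu)\le C\mu^{-2},\qquad \inf D_\mu\ge c\mu^{1+3/\alpha}.
\end{equation}

\emph{Step 3: The test function.} Fix $p>0$ and an integer $n\ge2$, and let $\mu\le1/n$. Put
\[
\zeta=D_\mu^{-p},\qquad \xi=\zeta(\cdot-\mu)-\zeta.
\]
By \eqref{e:start}, the map $y\mapsto y^{-p}$ has a finite Lipschitz constant $L$ on the range of $D_\mu$. For $a<b$, monotonicity of $X$ gives
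\[
D_\mu(a)-D_\mu(b)\le\delta X,\qquad D_\mu(b-\mu)-D_\mu(a-\mu)\le\delta X.
\]
Hence $\delta\xi\ge-2L\,\delta X$, and \eqref{e:EL} applies. Translating $(a,b)$ by $\mu$ in the term that contains $\zeta(\cdot-\mu)$, we obtain
\begin{equation}\label{e:tested}
\int\big[K(\delta X+\delta D_\mu)-K(\delta X)\big]\,\delta\zeta\dd\omega\le\ell(\xi).
\end{equation}
The integrand is nonnegative, because $K$ and $y\mapsto y^{-p}$ are both decreasing.

\emph{Step 4: The left side of \eqref{e:tested}.} Let $E=\{a\in(0,1):D_{n\mu}(a)>3nD_\mu(a)\}$. Take $a\in E$, write $y=D_\mu(a)$, and let $b_0\in(a,a+\mu)$. There is $j\in\{0,\dots,n-1\}$ with $D_\mu(b_0+j\mu)\ge2y$. Indeed, otherwise
\[
D_{n\mu}(a)\le X(b_0+n\mu)-X(a)\le(2n+1)y\le3ny.
\]
Choose the least such $j$ and put $b=b_0+j\mu$. Then $(a,b)\in\Omega$, and
\[
\delta X\le(2n-1)y,\qquad \delta D_\mu\ge y,\qquad -\delta\zeta\ge(1-2^{-p})y^{-p}.
\]
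Since $\phi(z)\ge z^{-1-\alpha}$, we also have $K(\delta X)-K(\delta X+\delta D_\mu)\ge y(2ny)^{-1-\alpha}$. The map $b_0\mapsto b$ is an injective piecewise translation, so its image has measure $\mu$. The left side of \eqref{e:tested} is therefore at least
\begin{equation}\label{e:lower}
c_{n,p}\,\mu\int_ED_\mu^{-p-\alpha}\dd a.
\end{equation}

\emph{Step 5: The right side of \eqref{e:tested}.} We first bound $\Var\zeta$. Fix $m$. On $[m,m+\mu/2]$, the function $P(a)=X(m+\mu)-X(a)$ is positive and nonincreasing. For $a<b$ in this interval, put $\lambda=X(a+\mu)-X(m+\mu)\ge0$. Then $D_\mu(a)=P(a)+\lambda$ and $D_\mu(b)\ge P(b)+\lambda$. By convexity,
\[
\zeta(b)-\zeta(a)\le(P(b)+\lambda)^{-p}-(P(a)+\lambda)^{-p}\le P(b)^{-p}-P(a)^{-p}.
\]
So the positive variation of $\zeta$ on $[m,m+\mu/2]$ is at most $P(m+\mu/2)^{-p}=D_{\mu/2}(m+\mu/2)^{-p}$. Integrating over $m\in(0,1)$ gives
\[
\frac\mu4\Var\zeta\le\int_0^1D_{\mu/2}^{-p}\dd m.
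\]

Now fix $0<\gamma<\min\{2-\alpha,1-1/s\}$. We have
\[
\|\xi(\cdot+h)-\xi\|_{L^1}\le2\min\{h,\mu\}\Var\zeta\le2h^{1-\gamma}\mu^\gamma\Var\zeta.
\]
Interpolating between $\|\xi\|_{L^1}\le\mu\Var\zeta$ and $\|\xi\|_{L^\infty}\le\Var\zeta$ gives $\|\xi\|_{L^{s'}}\le\mu^\gamma\Var\zeta$. Thus \eqref{e:ell} yields
\begin{equation}\label{e:upper}
\ell(\xi)\le C\mu^{\gamma-1}\int_0^1D_{\mu/2}^{-p}\dd m.
\end{equation}

\emph{Step 6: Iteration.} Outside $E$ we have $\mu/D_\mu\le3n\mu/D_{n\mu}$. Combining this with \eqref{e:tested}--\eqref{e:upper}, and writing $\kappa=2-\alpha-\gamma>0$, we find
\begin{equation}\label{e:recursion}
S_{p+\alpha}(\mu)\le3^{p+\alpha}S_{p+\alpha}(n\mu)+C_{n,p}\,\mu^{-\kappa}S_p(\mu/2),\qquad 0<\mu\le1/n.
\end{equation}
The coefficient of the first term on the right does not depend on $n$.

We claim that $S_{k\alpha}(\mu)\le C_k\mu^{-2-k\kappa}$ on $(0,1]$ for every $k\ge1$. The case $k=1$ follows from \eqref{e:start}. Assume the claim for $k$, put $p=k\alpha$, and choose $n$ with $n^2\ge2\cdot3^{p+\alpha}$. Let $\sigma(\mu)=\mu^{2+(k+1)\kappa}S_{p+\alpha}(\mu)$. By \eqref{e:start}, $\sigma\le C$ on $[1/n,1]$. By \eqref{e:recursion}, $\sigma(\mu)\le\frac12\sigma(n\mu)+C$ for $\mu\le1/n$. Hence $\sigma\le2C$ on $(0,1]$, which is the claim for $k+1$.

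Finally, \eqref{e:pointwise} with $p=k\alpha$ gives
\[
D_\mu\ge c_k\,\mu^{\frac{2-\gamma}\alpha+\frac3{k\alpha}}.
\]
For $k$ large and $\gamma$ close to its upper bound, the exponent is less than $1/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Let $X$ be the variational solution. By \eqref{e:Ls} and Lemma \ref{l:sample}(ii), $Z=V-G$ belongs to $L^\infty(0,T;L^s)$. Proposition \ref{p:morrey} gives $\rho_t(I)\le C|I|^\theta$ for a.e. $t\le T$, and then for every $t\le T$ by weak continuity. The hypothesis $2\alpha-1>(1+\alpha)/s$ is equivalent to $\alpha/(1+1/s)>(1+\alpha)/3$. Since also $(1+\alpha)/3<1$, we may choose $\theta>(1+\alpha)/3$.
\end{proof}

\section{Uniqueness}\label{s:unique}

\subsection{The Momentum Equation in Mass Coordinates}
We now start from an arbitrary diffuse solution and test \eqref{e:mom} with functions of the mollified cumulative mass. The error is a density-weighted commutator of the kind used in \cite{CET,LS}. Here it is controlled by the dissipation alone.

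\begin{lemma}\label{l:lagr}
Let $(u,\rho)$ be a diffuse solution on $[0,T]$, and assume only that $f\in L^2(\mathrm d\rho_t\dd t)$. There is a Lipschitz curve $X:[0,T]\to\cC\subset H$ with $X(0)=X_0$, such that $X(t)$ pushes Lebesgue measure to $\rho_t$ and $V=\partial_tX=u\circ X$. With $G$ as in \eqref{e:VG}, for every smooth periodic $\zeta$ and a.e. $t$,
\begin{equation}\label{e:lagr}
\ip{V(t)-G(t)}\zeta=-\int_0^t\!\!\int\phi(\delta X)\,\delta V\,\delta\zeta\dd\omega\dd\tau.
\end{equation}
The integral converges absolutely.
\end{lemma}

\begin{proof}
\emph{Step 1: The trajectories.} Let $M(\cdot,t):\R\to\R$ be the primitive of $\rho_t$ normalized by
\[
\int_0^{2\pi}M(x,t)\dd x=\int_0^{2\pi}M_0\dd x-\int_0^t\!\!\int u\dd\rho_\tau\dd\tau.
\]
The periodic distribution $\partial_tM+u\rho$ has zero $x$-derivative by \eqref{e:rho}, and it has zero mean in $x$. Hence $\partial_tM=-u\rho$. By \eqref{e:morrey}, $M$ is $\theta$-H\"older in $x$, uniformly in $t$. Put $X(m,t)=\inf\{x:M(x,t)>m\}$. Then $M(X(m,t),t)=m$, and $X(t)$ pushes Lebesgue measure to $\rho_t$.

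Let a subscript $\epsilon$ denote convolution in $x$ with the Gaussian $\eta_\epsilon$ of variance $\epsilon^2$. For smooth periodic $\zeta$, define
\[
\varphi^\epsilon=\big(\zeta(M_\epsilon)\big)_\epsilon.
\]
This function is $2\pi$-periodic. It converges uniformly to $\zeta(M)$, and
\begin{equation}\label{e:holder}
|\varphi^\epsilon(x,t)-\varphi^\epsilon(y,t)|\le C|x-y|_\T^\theta,
\end{equation}
uniformly in $\epsilon$ and $t$.

Since $M_\epsilon'=\rho_\epsilon\ge c_\epsilon>0$, the map $M_\epsilon(\cdot,t)$ has an inverse $X^\epsilon(\cdot,t)$. It satisfies $\partial_tX^\epsilon=((u\rho)_\epsilon/\rho_\epsilon)\circ X^\epsilon$, and so
\[
\frac{\mathrm d}{\mathrm dt}\ip{X^\epsilon}\zeta=\int_\T(u\rho)_\epsilon\,\zeta(M_\epsilon)\dd x=\int u\varphi^\epsilon\dd\rho_t.
\]
As $M_\epsilon\to M$ uniformly, $X^\epsilon(t)\to X(t)$ in $H$. Integrating in time and letting $\epsilon\to0$, we get $X(t)=X_0+\int_0^tu\circ X\dd\tau$. Since $u\circ X\in L^\infty(0,T;H)$, the curve $X$ is Lipschitz.

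\emph{Step 2: The convective terms.} The function $\varphi^\epsilon$ and all its $x$-derivatives are Lipschitz in time. By mollification in time, it may be used in \eqref{e:mom}. We compute
\[
\int\big(u\,\partial_t\varphi^\epsilon+u^2(\varphi^\epsilon)'\big)\dd\rho_t
=\int_\T\zeta'(M_\epsilon)\big[\rho_\epsilon(u^2\rho)_\epsilon-(u\rho)_\epsilon^2\big]\dd x.
\]
The bracket is nonnegative by the Cauchy--Schwarz inequality. Its integral over $\T$ equals
\[
\frac12\iint k_\epsilon(y-z)|u(y)-u(z)|^2\dd\rho_t(y)\dd\rho_t(z),
\]
where $k_\epsilon$ is the periodization of $\eta_\epsilon*\eta_\epsilon$. Since $(\eta_\epsilon*\eta_\epsilon)(z)\le C\epsilon^\alpha|z|^{-1-\alpha}$, we have $k_\epsilon\le C\epsilon^\alpha\phi$. The convective terms in \eqref{e:mom} are therefore bounded by $C\epsilon^\alpha\int_0^T\cD_{\rho_t}(u,u)\dd t$, which tends to $0$.

\emph{Step 3: The alignment term.} By \eqref{e:morrey} and a dyadic decomposition,
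\[
\iint\phi(x-y)|x-y|_\T^{2\theta}\dd\rho_t\dd\rho_t\le C\sum_{k\ge0}2^{-k(3\theta-1-\alpha)}<\infty.
\]
This is the source of the condition $\theta>(1+\alpha)/3$. By the Cauchy--Schwarz inequality, $\phi(x-y)|u(x)-u(y)|\,|x-y|_\T^\theta$ is integrable against $\mathrm d\rho_t\dd\rho_t\dd t$. So \eqref{e:holder} and dominated convergence give
\[
\int_0^t\cD_{\rho_\tau}(u,\varphi^\epsilon)\dd\tau\to\int_0^t\cD_{\rho_\tau}(u,\zeta(M))\dd\tau.
\]
The remaining terms of \eqref{e:mom} converge because $\varphi^\epsilon\to\zeta(M)$ uniformly. By \eqref{e:D}, the limiting identity is \eqref{e:lagr}.
\end{proof}

\subsection{Diffuse Solutions Are Variational}

\begin{proof}[Proof of Theorems \ref{t:main}(a) and \ref{t:general}(d)]
The curve $X$ of Lemma \ref{l:lagr} determines $(u,\rho)$. By Lemma \ref{l:var}, it is enough to show that $X$ satisfies \eqref{e:VI}.

Write $h=b-a$ and $\hat h=\min\{h,1-h\}$. By \eqref{e:morrey},
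\begin{equation}\label{e:separated}
|\delta X|_\T\ge c\hat h^{1/\theta},\qquad |K(\delta X)|\le C\hat h^{-\alpha/\theta}.
\end{equation}
Choose the representative of $X$ that is absolutely continuous in $t$ for a.e. label. For a.e. $(a,b)$, the function $t\mapsto\delta X$ stays in a compact subset of $(0,2\pi)$, and $\partial_tK(\delta X)=-\phi(\delta X)\delta V$. By Fubini's theorem, \eqref{e:lagr} becomes
\begin{equation}\label{e:integrated}
\ip{V(t)-G(t)}\zeta=\int\big[K(\delta X(t))-K(\delta X_0)\big]\,\delta\zeta\dd\omega.
\end{equation}
Outside a single null set of times, this holds for all trigonometric polynomials $\zeta$.

Let $\zeta$ now be periodic and of bounded variation. Its Fej\'er means $\zeta_n$ converge to $\zeta$ in $H$, and $\Var\zeta_n\le\Var\zeta$. Insert $\zeta_n$ in \eqref{e:integrated} and integrate first in $a$, with $h$ fixed. By \eqref{e:separated}, the inner integral converges as $n\to\infty$, and it is bounded by $C\hat h^{1-\alpha/\theta}\Var\zeta$. This bound is integrable in $h$, because $\theta>(1+\alpha)/3>\alpha/2$. Hence \eqref{e:integrated} holds for $\zeta$, with an absolutely convergent integral.

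In particular, we may take $\zeta=Y-X(t)$ with $Y\in\cC$. By convexity,
\[
B(\delta Y|\delta X_0)\ge B(\delta X|\delta X_0)+\big[K(\delta X_0)-K(\delta X)\big]\,\delta\zeta.
\]
Integrating over $\Omega$ and using \eqref{e:integrated} gives \eqref{e:VI}.
\end{proof}

\begin{remark}
Suppose that $f$ is compactly supported in time. Every global bounded weak solution then satisfies \eqref{e:flock}, and by uniqueness it is the solution constructed in \cite{L}. The approximations used there have $u,\rho,\rho^{-1},e$ bounded uniformly in time \cite[Section 3.4]{L}. The H\"older estimate of \cite[Proposition 2.4]{L}, applied on $[t-1,t]$, then bounds $u(t)$ and $\rho(t)$ in a fixed H\"older space for $t\ge1$. By interpolation with \eqref{e:flock}, bounded weak solutions flock exponentially in $L^\infty\times L^\infty$.
\end{remark}

\section{Energy Balance without Onsager-Type Conditions}\label{s:energy}

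Equation \eqref{e:lagr} has no convective term, so there is no energy flux to estimate. We only need a standard chain rule. Suppose that a $1$-periodic function $g$ satisfies
\[
g\in L^2(0,T;H^{\alpha/2}),\qquad \partial_tg\in L^2(0,T;H^{-\alpha/2}).
\]
Then $g\in C([0,T];H)$, and for $\beta\in C^2(\R)$ with $\beta''$ bounded,
\begin{equation}\label{e:chain}
\int_0^1\beta(g(t))\dd m-\int_0^1\beta(g(0))\dd m=\int_0^t\ip{\partial_tg}{\beta'(g)}\dd\tau.
\end{equation}
The continuity is the Lions--Magenes lemma. To obtain \eqref{e:chain}, write it for the mollification $g_\epsilon$ of $g$ in $m$ and let $\epsilon\to0$. This is justified because $\partial_tg_\epsilon\to\partial_tg$ strongly in $L^2H^{-\alpha/2}$, while $\beta'(g_\epsilon)$ is bounded in $L^2H^{\alpha/2}$ and converges weakly there to $\beta'(g)$.

\begin{proof}[Proof of Theorem \ref{t:energy}]
\emph{Part 1: The kinetic energy.} The solution is diffuse, so Lemma \ref{l:lagr} applies. Since $\rho$ and $\rho^{-1}$ are bounded, the maps $X(t)$ are uniformly bi-Lipschitz. Hence $\phi(\delta X)$ is comparable to $\hat h^{-1-\alpha}$, and $\int\phi(\delta X)|\delta g|^2\dd\omega$ is comparable to the squared $H^{\alpha/2}$ seminorm of $g$. By \eqref{e:D}, $V\in L^2H^{\alpha/2}$. By \eqref{e:lagr}, $\partial_tV\in L^2H^{-\alpha/2}$, $V(0)=V_0$, and
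\[
\ip{\partial_tV}\zeta=-\int\phi(\delta X)\,\delta V\,\delta\zeta\dd\omega+\ip{f(X,t)}\zeta,\qquad\zeta\in H^{\alpha/2}.
\]
Now \eqref{e:chain} with $g=V$ and $\beta(z)=z^2/2$ gives equality in \eqref{e:energy}.

\emph{Part 2: The density.} Let $(u,\rho,e)$ be a bounded weak solution, and put $J=\partial_mX=(1/\rho)\circ X$. This function takes values in a compact subinterval of $(0,\infty)$. It belongs to $L^2H^{\alpha/2}$, because $\rho$ does and $X$ is bi-Lipschitz. Moreover $\partial_tJ=\partial_mV$.

For a.e. $t$, the identity $u'=e+\La\rho$ may be tested against Lipschitz functions. For smooth periodic $\zeta$, it gives
\begin{align*}
\ip{\partial_tJ}\zeta&=-\int_\T u\,(\zeta\circ M)'\dd x\\
&=\int_\T e\,\zeta(M)\dd x+\frac12\iint\phi(x-y)(\rho(x)-\rho(y))\big(\zeta(M(x))-\zeta(M(y))\big)\dd x\dd y.
\end{align*}
The last line is bounded by $C(\|e\|_{L^2}+\|\rho\|_{H^{\alpha/2}})\|\zeta\|_{H^{\alpha/2}}$. Thus $\partial_tJ\in L^2H^{-\alpha/2}$, and the last line represents $\ip{\partial_tJ}\zeta$ for every $\zeta\in H^{\alpha/2}$. Also $J(0)=\partial_mX_0$, by continuity of $X$.

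Apply \eqref{e:chain} to $g=J$, with $\beta(z)=1/z$ on the range of $J$. Then $\int_0^1\beta(J)\dd m=\int_\T\rho^2\dd x$ and $\beta'(J)\circ M=-\rho^2$. The resulting identity is \eqref{e:rhoenergy}.
\end{proof}

\section{Strong Solutions in the Case $\alpha=1$}\label{s:strong}

We use the following facts from \cite[Theorems 1.6 and 5.4, Propositions 2.1 and 5.5, Section 3.2]{L}, which hold for every $\alpha\in(0,2)$. Take data and a force as in Theorem \ref{t:strong}, and mollify them in $x$. The mollified problem has a global classical solution with $(u,\rho)\in C([0,T];H^4\times H^{3+\alpha})$ for all $T$, and
\begin{equation}\label{e:known}
\|u\|_{L^\infty}+\|\rho^{-1}\|_{L^\infty}+\|\rho\|_{W^{1,\infty}}+\|e\|_{W^{1,\infty}}\le C_T\qquad\text{on }[0,T],
\end{equation}
uniformly in the mollification. Along a subsequence, these solutions converge to a bounded weak solution.

What is missing at $\alpha=1$ is a bound on $u'$. We obtain it from the nonlinear maximum principle of Constantin and Vicol \cite{CV}, as in \cite{L}, but with a H\"older norm in place of the $L^\infty$ norm.

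\begin{proof}[Proof of Theorem \ref{t:strong}]
Consider one of the classical solutions above, and write $\Lambda=\Lambda_1$ and $j=\rho u$. By Plancherel's theorem, $\|\Lambda\rho\|_{L^2}=\pi\|\rho'\|_{L^2}$. Thus \eqref{e:known} bounds $u'=e+\Lambda\rho$ in $L^2$. It follows that $j$ is bounded in $H^1$, and so
\begin{equation}\label{e:half}
|j(x+z)-j(x)|\le C_T|z|^{1/2}.
\end{equation}

The momentum satisfies $j_t+uj'+\rho\Lambda j=-ej+\rho f$. Hence $g=j'$ satisfies
\[
g_t+ug'+\rho\Lambda g=-u'g-\rho'\Lambda j-e'j-eg+(\rho f)',
\qquad u'=\frac{g-u\rho'}\rho.
\]
Let $x$ be a maximum point of $|g(\cdot,t)|$, and put $Q=\int_\R|g(x+z)-g(x)|^2z^{-2}\dd z$. At $x$ we have $gg'=0$ and $g\Lambda g=\frac12\Lambda(g^2)+\frac12Q\ge\frac12Q$. By the Cauchy--Schwarz inequality,
\[
|j(x+z)-j(x)-zg(x)|\le|z|^{3/2}Q^{1/2}.
\]
Using this for $|z|<1$, and the bound on $j$ for $|z|\ge1$, we get $|\Lambda j(x)|\le C_T(1+Q^{1/2})$. Combining it with \eqref{e:half} instead, we get $|g(x)|\le C_Tz^{-1/2}+z^{1/2}Q^{1/2}$ for all $z>0$. Optimizing in $z$ gives $Q\ge c_T|g(x)|^4$.

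The Lipschitz function $\|g(t)\|_{L^\infty}^2$ has derivative $\partial_t(g^2)(x,t)$ for a.e. $t$. By the preceding bounds and Young's inequality,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|g\|_{L^\infty}^2
&\le C_T\big(1+\|g\|_{L^\infty}^3+\|g\|_{L^\infty}Q^{1/2}\big)-c_TQ\\
&\le C_T\big(1+\|g\|_{L^\infty}^3\big)-c_T\|g\|_{L^\infty}^4\le C_T,
\end{align*}
where the constants change from one expression to the next. Thus $g$, and with it $u'$, is bounded on $[0,T]$, uniformly in the mollification. This bound and \eqref{e:known} pass to the limit, which is therefore a strong solution. Uniqueness of strong solutions was proved in \cite{L}, and it is also a special case of Theorem \ref{t:main}(a).
\end{proof}

\end{document}
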